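\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{On a short derivation of the formula\\ for phase at a resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a slow-fast Hamiltonian system in which the frequency of the only fast phase passes through zero. Gao, Neishtadt and Okunev proved an asymptotic formula for the phase at this resonance, with an error $O(\sqrt\eps)$ up to a logarithmic factor. We give a short elementary proof under the same assumptions. Conservation of energy reduces the formula to averaging a single function, whose principal part has a critical point where the resonance is crossed. Neither normal forms nor invariant manifolds are needed. We also amend the definition of the logarithmic factor near separatrix loops, and show by an example that the amendment is necessary.
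\end{abstract}

\section{Introduction}

In a slow-fast system with a rotating phase, averaging describes the slow variables well as long as the frequency stays away from zero. When the slow evolution carries the frequency through zero, these variables receive a kick whose size is governed by the phase at that moment \cite{Chir,Nei97}. To predict the kick one has to find, with a small absolute error, an angle that has grown by an amount of order $1/\eps$. For Hamiltonian systems, Artemyev, Neishtadt and Vasiliev \cite[Appendix A]{ANV} obtained such a formula heuristically and applied it to electrons interacting with whistler waves. Gao, Neishtadt and Okunev \cite[Theorem 1]{GNO} proved the formula and estimated its error. Their proof, the only one known to us, uses two canonical averaging transformations with singular remainders, seven lemmas on integrals, and Fenichel's normal form near normally hyperbolic manifolds.

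The proof below uses one identity, one averaging estimate, and an elementary bound for the time spent near the resonance. It relies on no result of \cite{GNO}. In particular, we prove the estimates for the arrival time and for the measure of the exceptional set.

One definition in \cite{GNO} has to be amended. The error there is $O(\sqrt\eps\ln\nu)$, where $\nu$ measures the distance from the phase at the resonance to the saddles of a pendulum-like system. However, a trajectory may creep past a saddle and reach the resonance only at the far end of a separatrix loop. For such trajectories the estimate with that $\nu$ is false (see the Appendix). We define $\nu$ so that it is small in this case too. In all other cases our estimate is the one stated in \cite{GNO}.

Several ingredients are borrowed. We cut the motion at a distance $\sim\sqrt\eps$ from the resonance, as in \cite{GNO}, and our function $\chi$ is a modification of the approximate integral $E$ of that paper. The restriction $\Lambda$ of the Hamiltonian to the resonant surface and the pendulum-like system belong to the standard reduction near a resonance \cite{Nei05,NV}. Conservation of energy is combined with $\Lambda$, close to the resonance, in the heuristic argument of \cite{ANV}. Solutions that stay near a saddle for a logarithmically long time are also discarded in \cite{GNO,NO}. We bound their measure by the classical device of an indefinite quadratic Lyapunov function.

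\medskip

Sections \ref{s_outline} and \ref{s_assumptions} describe the setting, and Section \ref{s_formula} states the theorem. Sections \ref{s_near} and \ref{s_prelim} prepare its proof, which is given in Section \ref{s_proof}. The two lemmas used there are proved in Section \ref{s_lemmas}. The Appendix contains the example.

\section{Outline of the problem}
\label{s_outline}

Let $(I,\vfi)\in\R\times\Sm^1$ and $(y,\eps^{-1}x)\in\R^{2n}$ be pairs of conjugate variables. Write $w=(y,x)$, $z=(I,w)$ and $\{f,g\}=f_x\cdot g_y-f_y\cdot g_x$. The Hamiltonian
$$
H=H_0(z)+\eps H_1(z,\vfi,\eps)
$$
generates the system
\begin{equation}
\label{exact}
\dot I=-\eps\,\p_\vfi H_1,\qquad \dot\vfi=\omega_0(z)+\eps\,\p_IH_1,\qquad \dot w=\eps\{w,H\},
\end{equation}
where $\omega_0=\p_IH_0$. The \emph{resonant surface} is ${\cal R}=\{\omega_0=0\}$.

Take the solution $z(t),\vfi(t)$ with initial data $z_0=(I_0,w_0)$, $\vfi_0$ at $t=0$, and regard $\vfi(t)$ as a continuous real-valued function. Let $t_e$ be the first moment at which $z(t)\in{\cal R}$. The subscript $e$ marks values at this moment. The problem is to find $\vfi_e$.

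The \emph{averaged solution} $\bar z(\tau)=(I_0,\bar w(\tau))$ is defined in the slow time $\tau=\eps t$ by $d\bar w/d\tau=\{w,H_0\}(\bar z)$, $\bar w(0)=w_0$. It first meets $\cal R$ at a moment $\tau_*$ and a point $z_*=(I_0,w_*)$.

\section{Formulation of assumptions}
\label{s_assumptions}

The assumptions are those of \cite{GNO}. The system is defined for $z$ in a compact domain $D$ and $0\le\eps\le\eps_1$. The point $z_0$ ranges over a compact domain $D_0\subset D$.

\begin{enumerate}[label=\Alph*)]
\item $H_0$ and $H_1$ have continuous derivatives up to order three in $z,\vfi$, and $H_1$ has a continuous derivative in $\eps$.
\item $\p_I\omega_0\ne0$ on $\cal R$.
\item $\{\omega_0,H_0\}\ne0$ on $\cal R$.
\item For some constant $K$ and all $z_0\in D_0$, the averaged solution keeps a positive distance from $\p D$ for $0\le\tau\le K$, and $0<\tau_*<K$.
\end{enumerate}

By B), the surface $\cal R$ is locally a graph $I=a(w)$. On $\cal R$ put $\alpha(w)=\p_I\omega_0$ and $b(w)=\{a,H_0\}$. Since $\p_w\omega_0=-\alpha\nabla a$ there,
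\begin{equation}
\label{ab}
\{\omega_0,H_0\}=-\alpha b\quad\text{on }{\cal R}.
\end{equation}
We adopt the sign convention of \cite{GNO}: $\alpha>0$, $b>0$, and $\omega_0>0$ in $D_0$. Put $\alpha_*=\alpha(w_*)$, $b_*=b(w_*)$ and
$$
F(\vfi)=b_*\vfi+H_1(z_*,\vfi,0),\qquad \vfi\in\R .
$$

\begin{enumerate}[label=\Alph*)]
\setcounter{enumi}{4}
\item For every $z_0\in D_0$, the critical points of $F$ are non-degenerate and have distinct critical values.
\end{enumerate}

Throughout, $\eps$ is sufficiently small and all estimates are uniform in the initial data. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

With $\vfi_c$ running over the points of local maximum of $F$, define
\begin{equation}
\label{nu}
\begin{gathered}
\nu_1=\min_{\vfi_c}|\vfi_e-\vfi_c|,\qquad
\nu_2=\min_{\vfi_c\le\vfi_e}|F(\vfi_e)-F(\vfi_c)|,\\
\nu=\min\bigl(\tfrac12,\ \nu_1+\eps,\ \nu_2+\eps\bigr).
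\end{gathered}
\end{equation}
If $F$ has no critical points, then $\nu=1/2$.

\begin{proposition}
\label{prop}
For every $r>1$ there is a set ${\cal V}_r\subset D_0\times\Sm^1$ of measure $O(\eps^r)$ such that each solution starting outside ${\cal V}_r$ reaches $\cal R$, and $\eps t_e=\tau_*+O(\sqrt\eps\,|\ln\nu|)$. Initial points for which $F$ has no critical points do not belong to ${\cal V}_r$.
\end{proposition}

This is part of Lemma \ref{l_near} below. Constants in estimates that hold outside ${\cal V}_r$ may depend on $r$.

\medskip
{\bf Remark.} In \cite{GNO} the term $\nu_2+\eps$ is absent from (\ref{nu}). To see when it matters, suppose that $\nu_2=|F(\vfi_e)-F(\vfi_c)|$ is small. By E) there are two cases. In the first, $\vfi_e$ is close to $\vfi_c$. Then $\nu_2\asymp\nu_1^2$, and the two definitions give $|\ln\nu|$ of the same order. In the second, $\vfi_e$ is away from all critical points. Then it lies within $O(\nu_2)$ of a point $\vfi_l>\vfi_c$ with $F(\vfi_l)=F(\vfi_c)$, such as the far end of a separatrix loop. So the two definitions give the same estimates when $\vfi_e$ is outside any fixed neighbourhood of the points $\vfi_l$. This remark is the only place where we use that the critical values are distinct.

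\section{Formula for phase at the resonance}
\label{s_formula}

Let $\av{\cdot}$ denote the average over $\vfi$. Put
$$
{\cal H}_1=\av{H_1}|_{\eps=0},\qquad \tilde H_1=H_1|_{\eps=0}-{\cal H}_1,\qquad \omega_1=\p_I{\cal H}_1 .
$$
The \emph{improved adiabatic approximation} $z_a(\tau)=(J_0,w_a(\tau))$ is the solution of
\begin{equation}
\label{improved}
\frac{dw_a}{d\tau}=\{w,H_0+\eps{\cal H}_1\}(z_a).
\end{equation}
In \cite{GNO} its initial point is obtained from $(z_0,\vfi_0)$ by the canonical transformation with generating function $J\vfi+\eps^{-1}\eta x+\eps S_1(J,\vfi,\eta,x)$, where $\p_\vfi S_1=-\tilde H_1/\omega_0$ and $\av{S_1}=0$. We need only the resulting relations
\begin{equation}
\label{data}
J_0=I_0+\eps\frac{\tilde H_1(z_0,\vfi_0)}{\omega_0(z_0)}+O(\eps^2),\qquad w_a(0)=w_0+O(\eps^2).
\end{equation}
We have $z_a=\bar z+O(\eps)$. By C), $z_a$ meets $\cal R$ at a moment $\tau_{*,a}=\tau_*+O(\eps)$ and a point $z_{*,a}=(J_0,w_{*,a})=z_*+O(\eps)$. Define the \emph{pseudophase} $\Xi$ (see \cite{Nei97,GNO}) and the accumulated phase $\Psi$ by
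$$
2\pi\Xi=\vfi_e+\frac{\tilde H_1(z_*,\vfi_e)}{b_*},\qquad
\Psi=\vfi_0+\frac1\eps\int_0^{\tau_{*,a}}\bigl(\omega_0(z_a)+\eps\omega_1(z_a)\bigr)\,d\tau .
$$

\begin{theorem}
\label{thm}
For initial data outside ${\cal V}_r$,
\begin{equation}
\label{main}
2\pi\Xi=\Psi+O(\sqrt\eps\,|\ln\nu|).
\end{equation}
When $F$ has no critical points, no initial data are excluded and the error is $O(\sqrt\eps)$.
\end{theorem}

The scheme of the proof is the following. At a distance $\sim\sqrt\eps$ from $\cal R$, averaging determines $\vfi$ only up to $O(1)$. We follow instead the quantity
$$
\chi=\vfi-\frac{\Lambda(w)}{\eps b_*},\qquad \Lambda(w)=H_0(a(w),w).
$$
The principal part of $\dot\chi$ vanishes at $z_*$ together with its gradient. For this reason averaging determines $\chi$ up to $O(\sqrt\eps)$, and $\chi$ hardly changes during the remaining motion to $\cal R$. On $\cal R$ the value of $\Lambda$ is known from conservation of energy, and this turns the formula for $\chi$ into (\ref{main}).

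For comparison, $b_*\chi+H/\eps$ is essentially the function $E$ of \cite{GNO} with $H_0-\Lambda$ in place of its quadratic part $\alpha(I-a)^2/2$. Keeping the whole difference removes $\dot I$ from the calculation.

\section{Equations near the resonant surface}
\label{s_near}

Since $\p_IH_0=0$ on $\cal R$, we have
\begin{equation}
\label{gradL}
\nabla\Lambda(w)=(\p_wH_0)(a(w),w).
\end{equation}
As $a\in C^2$, this shows that $\Lambda\in C^3$. We need the formula for $\Lambda$ only in a neighbourhood of $w_*$ of fixed size, and we extend $\Lambda$ to all $w$ by a smooth cut-off. By (\ref{exact}),
\begin{equation}
\label{defR}
\dot\chi=R:=\p_IH-\frac{\{\Lambda,H\}}{b_*}=R_0(z)+\eps R_1(z,\vfi,\eps),
\end{equation}
where $R_0=\omega_0-\{\Lambda,H_0\}/b_*$ and $R_1$ are bounded in $C^2$.

On $\cal R$ near $z_*$, relations (\ref{gradL}) and (\ref{ab}) give
$$
\{\Lambda,H_0\}=\{H_0,H_0\}=0,\qquad \{\Lambda,\omega_0\}=\{H_0,\omega_0\}=\alpha b .
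$$
Thus $R_0=0$ and $\p_IR_0=\alpha\,(1-b/b_*)$ there. Consequently
\begin{equation}
\label{flat}
\nabla R_0(z_*)=0,\qquad R=O\bigl(|\omega_0|\,|z-z_*|+\eps\bigr)\ \text{ near }z_* .
\end{equation}
The second relation follows by integrating $\p_IR_0=O(|z-z_*|)$ from $a(w)$ to $I$.

Write the equations for the slow variables as $\dot z=\eps Z$. Put $p=\omega_0(z)/\sqrt\eps$, and let a prime denote the derivative in the time $\theta=\sqrt\eps\,t+{\rm const}$. Then, exactly,
\begin{equation}
\label{scaled}
\vfi'=p+\sqrt\eps\,\p_IH_1,\qquad p'=g(z,\vfi,\eps),\qquad z'=\sqrt\eps\,Z,
\end{equation}
where $g=\{\omega_0,H\}-\p_I\omega_0\,\p_\vfi H_1$. The functions $\p_IH_1$, $Z$, $g$ and $g_\vfi$ are bounded in $C^1$. Put $V=\alpha_*F$. By (\ref{ab}),
\begin{equation}
\label{force}
g(z_*,\vfi,0)=-V_\vfi(\vfi).
\end{equation}
So near $z_*$ system (\ref{scaled}) is a perturbation of the pendulum-like system with energy ${\cal E}=p^2/2+V(\vfi)$. Its saddles are the local maxima of $F$.

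\section{Preliminary estimates}
\label{s_prelim}

We first normalize $z_a$. By A), the function $f=H_1-H_1|_{\eps=0}$ is $O(\eps)$ and has bounded second derivatives. Taylor's formula with step $\sqrt\eps$ shows that, away from $\p D$,
\begin{equation}
\label{epsdep}
\p_zf=O(\sqrt\eps),\qquad \p_\vfi f=O(\sqrt\eps).
\end{equation}
Replace $H_0+\eps{\cal H}_1$ by $\av H$ in (\ref{improved}), and $\omega_0+\eps\omega_1$ by $\p_I\av H$ in $\Psi$. Replace (\ref{data}) by
\begin{equation}
\label{data2}
J_0=I_0+\eps v(z_0,\vfi_0),\quad w_a(0)=w_0,\qquad\text{where } v=\frac{H_1-\av{H_1}}{\omega_0}.
\end{equation}
Each of these changes is $O(\eps^{3/2})$. By Gronwall's inequality and C), they change $z_a$ and $\tau_{*,a}$ by $O(\eps^{3/2})$, and hence $\Psi$ by $O(\sqrt\eps)$. This does not affect (\ref{main}), so we use the new $z_a$, $\tau_{*,a}$ and $\Psi$ from now on.

For a constant $N\ge1$ define $t_N$ by $\eps t_N=\tau_*-N\sqrt\eps$.

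\begin{lemma}
\label{l_far}
Let $N$ be large enough.

(a) We have $\omega_0(z(t))>0$ for $0\le t\le t_N$. At $t=t_N$ we have $z=z_*+O(\sqrt\eps)$ and $p\asymp N$, $p\ge1$.

(b) Let $A=A_0(z)+\eps A_1(z,\vfi,\eps)$, with $A_0$ bounded in $C^2$ and $A_1$ bounded in $C^1$ as functions of $z,\vfi$. If $\nabla A_0(z_*)=0$, then
$$
\int_0^{t_N}\bigl(A(z,\vfi)-\av A(z_a)\bigr)\,dt=O(\sqrt\eps).
$$
\end{lemma}

Fix such an $N$, and put $\theta=\sqrt\eps\,(t-t_N)$ and $\Theta=\sqrt\eps\,(t_e-t_N)$.

\begin{lemma}
\label{l_near}
For every $r>1$ there is a set ${\cal V}_r$ of initial data, of measure $O(\eps^r)$, outside which $t_e$ exists and
$$
\Theta=O(|\ln\nu|),\qquad \int_{t_N}^{t_e}\omega_0(z)\,dt=O(1).
$$
This set contains no initial point for which $F$ has no critical points.
\end{lemma}

Both lemmas are proved in Section \ref{s_lemmas}.

\section{Proof of Theorem 1}
\label{s_proof}

Put $t_a=\tau_{*,a}/\eps$ and $\mu=\sqrt\eps\,|\ln\nu|$. Since $\dot z=O(\eps)$, the two lemmas give $z=z_*+O(\mu)$ on $[t_N,t_e]$.

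Along $z_a$ we have the averaged form of (\ref{defR}),
$$
\p_I\av H(z_a)-\frac1{\eps b_*}\frac{d}{dt}\Lambda(w_a)=\av R(z_a).
$$
Integrate it over $[0,t_a]$, integrate (\ref{defR}) over $[0,t_e]$, and subtract:
\begin{equation}
\label{identity}
\vfi_e+\frac{\Lambda(w_{*,a})-\Lambda(w_e)}{\eps b_*}-\Psi
=\int_0^{t_e}R(z,\vfi)\,dt-\int_0^{t_a}\av R(z_a)\,dt .
\end{equation}

Consider the right-hand side. By (\ref{flat}) and Lemma \ref{l_far}(b), the interval $[0,t_N]$ contributes $O(\sqrt\eps)$ to the difference. On $[t_N,t_e]$ we have $\omega_0\ge0$, so (\ref{flat}) and Lemma \ref{l_near} give
$$
\int_{t_N}^{t_e}|R|\,dt\le C\mu\int_{t_N}^{t_e}\omega_0\,dt+C\eps(t_e-t_N)=O(\mu).
$$
The interval $[t_N,t_a]$ has length $O(\eps^{-1/2})$, and $\av R(z_a)=O(\eps)$ on it by (\ref{flat}). Hence the right-hand side of (\ref{identity}) is $O(\mu)$.

For the left-hand side we use that $H$ is constant along the exact solution, $\av H$ is constant along $z_a$, and $H_0=\Lambda$ on $\cal R$:
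\begin{align*}
\Lambda(w_e)+\eps H_1(z_e,\vfi_e,\eps)&=H(z_0,\vfi_0,\eps),\\
\Lambda(w_{*,a})+\eps\av{H_1}(z_{*,a})&=\av H(J_0,w_0).
\end{align*}
By (\ref{data2}),
$$
\av H(J_0,w_0)=\av H(z_0)+\eps\,\omega_0(z_0)v(z_0,\vfi_0)+O(\eps^2)=H(z_0,\vfi_0,\eps)+O(\eps^2).
$$
Therefore
$$
\frac{\Lambda(w_{*,a})-\Lambda(w_e)}{\eps}=H_1(z_e,\vfi_e,\eps)-\av{H_1}(z_{*,a})+O(\eps)=\tilde H_1(z_*,\vfi_e)+O(\mu).
$$
So the left-hand side of (\ref{identity}) equals $2\pi\Xi-\Psi+O(\mu)$, and (\ref{main}) follows. \hfill$\square$

\section{Proofs of preliminary estimates}
\label{s_lemmas}

\subsection{Proof of Lemma \ref{l_far}}

Put $s=\tau_*-\eps t$. By C), D) and compactness, $\omega_0(\bar z)\asymp s$ for $0\le\eps t\le\tau_*$. Fix $\kappa>0$ so small that the ball of radius $2\kappa s$ about $\bar z$ lies in $D$, and $\omega_0\asymp s$ in this ball. Let $[0,t_1]$ be the largest initial segment of $[0,t_N]$ on which $|z-\bar z|\le\kappa s$. On this segment the ball contains $z$, $z_a$ and $(J_0,w)$.

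We work on $[0,t_1]$, with constants independent of $N$. We repeatedly use that $\eps\le s^2\le K^2$, and that $\eps\int_0^ts^{-j-1}dt=O(s^{-j})$ for $j\ge1$.

\medskip
{\it Step 1. Integration by parts.} Let $j\ge0$, and let $f(z,\vfi)$ be periodic in $\vfi$ with $\av f=0$. If $f=O(s^{-j})$ and $\p_zf=O(s^{-j-1})$ in the ball, then
\begin{equation}
\label{parts}
\int_0^tf(z,\vfi)\,dt=O(s^{-j-1}).
\end{equation}
Indeed, $U=\omega_0^{-1}\int_0^\vfi f\,d\vfi$ is periodic in $\vfi$. It satisfies $U=O(s^{-j-1})$, and $\dot U=f+O(\eps s^{-j-2})$ by (\ref{exact}).

\medskip
{\it Step 2. The action.} Substituting $H_1=\av{H_1}+\omega_0v$ in (\ref{exact}), we get
\begin{align*}
\frac d{dt}(I+\eps v)&=\eps^2\bigl(v_\vfi\,\p_IH_1-v_I\,\p_\vfi H_1+\{v,H\}\bigr)\\
&=\eps^2\bigl[v_\vfi\,\p_I\av{H_1}+vv_\vfi\,\p_I\omega_0+\{v,H_0\}\bigr]+O(\eps^3s^{-2}).
\end{align*}
Each term in the square bracket has zero average, and (\ref{parts}) applies with $j=2$. By (\ref{data2}),
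\begin{equation}
\label{action}
I-J_0=-\eps v+O(\eps^2s^{-3})=O(\eps/s).
\end{equation}

\medskip
{\it Step 3. Freezing the action.} Let $A$ be as smooth as in (b). Put $j=0$ if $\nabla A_0(z_*)=0$, and $j=1$ in general. Then $\nabla A_0=O(s^{1-j})$ in the ball. Taylor's formula at $z$ and (\ref{action}) give
$$
A(z,\vfi)-\av A(J_0,w)=\eps\bigl[A_1-\av{A_1}-v\,\p_IA_0\bigr](z,\vfi)+O(\eps^2s^{-j-2}).
$$
The square bracket satisfies the conditions of Step 1. Hence
\begin{equation}
\label{freeze}
\int_0^t\bigl(A(z,\vfi)-\av A(J_0,w)\bigr)\,dt=O(\eps s^{-j-1}).
\end{equation}

\medskip
{\it Step 4. Conclusion.} Apply (\ref{freeze}) with $j=1$ to the components of $\{w,H\}$:
$$
w(t)=w_0+\eps\int_0^t\{w,\av H\}(J_0,w)\,dt+O(\eps^2s^{-2}).
$$
The function $w_a$ satisfies the same equation without the remainder. Since $s^{-2}$ increases with $t$, Gronwall's inequality yields
\begin{equation}
\label{w}
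w-w_a=O(\eps^2s^{-2}).
\end{equation}
By (\ref{action}) and (\ref{w}), $|z-\bar z|\le C\eps/s\le Cs/N^2$. For large $N$ this is less than $\kappa s$, so $t_1=t_N$. As $s=N\sqrt\eps$ at $t_N$, part (a) follows.

If $\nabla A_0(z_*)=0$, use (\ref{freeze}) with $j=0$. By (\ref{w}), replacing $(J_0,w)$ by $z_a$ changes the integral by $O(\eps/s)$. At $t=t_N$ both errors are $O(\sqrt\eps)$, which proves (b). \hfill$\square$

\subsection{Proof of Lemma \ref{l_near}}

In Steps 1 and 2 we consider any interval $0\le\theta\le T$, with $T\le\ln^2\eps$, on which $p\ge0$. Put
$$
\delta=\eps^{1/3},\qquad \rho=\bigl(p^2+V_\vfi^2\bigr)^{1/2},\qquad \ell=-pV_\vfi .
$$

{\it Step 1. Integral bounds.} By Lemma \ref{l_far}(a) and (\ref{scaled}), $z=z_*+O(\sqrt\eps\ln^2\eps)$ and $p=O(\ln^2\eps)$. By (\ref{force}) and (\ref{epsdep}),
$$
\vfi'=p+O(\sqrt\eps),\qquad p'=-V_\vfi+O(\sqrt\eps\ln^2\eps).
$$
Hence on $[0,T]$ the energy $\cal E$ varies by $O(\delta)$, and $\vfi$ can decrease by at most $O(\delta)$. Since $V=\alpha_*b_*\vfi+O(1)$, we get
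$$
p^2/2+\alpha_*b_*\bigl(\vfi-\vfi|_{\theta=0}\bigr)=O(1).
$$
Both terms on the left are bounded below, so both are bounded. Integrating the equation for $\vfi$, we find
\begin{equation}
\label{intp}
p=O(1),\qquad \int_0^Tp\,d\theta=O(1).
\end{equation}
Next, $\ell$ is bounded, and
\begin{equation}
\label{ell}
\ell'=V_\vfi^2-p^2V_{\vfi\vfi}+O(\sqrt\eps\ln^2\eps).
\end{equation}
Integrating this and using (\ref{intp}), we obtain $\int_0^T\rho^2d\theta=O(1)$.

\medskip
{\it Step 2. A long motion lingers near a saddle.} By E) and compactness there is $\gamma\in(0,1)$ such that $|V_{\vfi\vfi}|\ge\gamma$ wherever $|V_\vfi|\le\gamma$. So each component of the set $\{|V_\vfi|\le\gamma\}$ is a segment containing exactly one critical point $\vfi_c$. On this segment
\begin{equation}
\label{morse}
|\vfi-\vfi_c|\asymp|V_\vfi|,\qquad |V-V(\vfi_c)|\asymp V_\vfi^2 .
\end{equation}

Let $0<\sigma<\gamma$. The function $\rho(\theta)$ has a bounded Lipschitz constant. Thus each interval $[i,i+1]\subset[0,T]$, $i\in\mathbb Z$, on which $\max\rho\ge\sigma$ contributes at least $c\sigma^3$ to $\int\rho^2d\theta$. There are therefore $O(\sigma^{-3})$ such intervals. Looking at the longest gap that they leave, we find a constant $C_\sigma$ with the following property:
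\begin{equation}
\label{gap}
\begin{gathered}
\text{either }T\le C_\sigma,\text{ or there is an interval }\Delta\subset[0,T]\\
\text{of length }|\Delta|\ge T/C_\sigma\text{ on which }\rho<\sigma.
\end{gathered}
\end{equation}

During $\Delta$ the phase stays in one of the segments above. We claim that its critical point $\vfi_c$ is a maximum if $\sigma$ is small. Suppose it is a minimum. Then ${\cal E}-V(\vfi_c)\asymp\rho^2$ while $\vfi$ is in the segment. Follow the solution backwards from $\Delta$. Since $\cal E$ varies by $O(\delta)$, we have $\rho^2=O(\sigma^2+\delta)$ as long as $\vfi$ stays in the segment. So $\vfi$ never reaches an endpoint, where $\rho\ge\gamma$. The same bound then holds at $\theta=0$, where $p\ge1$. This contradiction proves the claim, and thus $V_{\vfi\vfi}\le-\gamma$ on $\Delta$.

If $F$ has no critical points, there are no segments, and so $T\le C_\sigma$.

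\medskip
{\it Step 3. The exceptional set.} Fix $d\in(0,1)$ so small that all points $z_*$ are farther than $3d$ from $\p D$, and that $g_\vfi$ changes by at most $\gamma/4$ over a distance $2d$. For $L>0$, let $B$ be the set of points $(z,\vfi)\in D\times\Sm^1$ such that:
\begin{itemize}
\item ${\rm dist}(z,\p D)\ge2d$ and $g_\vfi(z,\vfi,\eps)\ge\gamma/2$;
\item for $\theta$-time $L$, the solution issuing from $(z,\vfi)$ stays within distance $d$ of this point and has $|p|\le1$.
\end{itemize}
We show that
\begin{equation}
\label{mesB}
{\rm mes}\,B=O(e^{-\lambda L}),\qquad \lambda=\sqrt\gamma/4 .
\end{equation}

Take two points of $B$ with the same $z$ and with phases differing by $u_0$, $|u_0|\le d$. For time $L$ both solutions remain in one ball of radius $2d$, in which $g_\vfi\ge\gamma/4$. Denote the differences of their coordinates $\vfi$, $p$, $z$ by $u$, $q$, $\eps^{1/4}\zeta$. By (\ref{scaled}) and the mean value theorem,
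$$
u'=q,\qquad q'=k(\theta)u,\qquad \zeta'=0
$$
up to terms $O(\eps^{1/4}(|u|+|\zeta|))$, where $k\ge\gamma/4$. For $Q=uq+\lambda u^2-|\zeta|^2$ this gives
$$
Q'-2\lambda Q=q^2+(k-2\lambda^2)u^2+2\lambda|\zeta|^2+O\bigl(\eps^{1/4}(u^2+q^2+|\zeta|^2)\bigr)\ge0 .
$$
Initially $Q=\lambda u_0^2$, and $Q\le C$ throughout. Hence $u_0=O(e^{-\lambda L})$. Thus every arc of length $d$ on a circle $z={\rm const}$ meets $B$ in a set of diameter $O(e^{-\lambda L})$. Fubini's theorem gives (\ref{mesB}).

Now fix $\sigma$ small enough for Step 2, and such that $|\vfi-\vfi_c|<d/4$ on $\Delta$. Put
$$
T_r=(r+1)C_\sigma\lambda^{-1}|\ln\eps|,\qquad L=T_r/C_\sigma-1 .
$$
Let ${\cal V}_r$ be the set of initial data for which $p>0$ on the whole interval $0\le\theta\le T_r$. By Step 2 it contains no point for which $F$ has no critical points.

For a solution starting in ${\cal V}_r$, (\ref{gap}) provides an interval $\Delta$ of length at least $L+1$. On it $z=z_*+o(1)$, $|p|<1$ and $g_\vfi=-V_{\vfi\vfi}+o(1)\ge\gamma/2$. The solution therefore lies in $B$ during the first unit of $\theta$-time in $\Delta$. In particular, it lies in $B$ at some integer moment $t=O(1/\eps)$. The flow (\ref{exact}) preserves volume, so summing over these moments gives
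$$
{\rm mes}\,{\cal V}_r=O(\eps^{-1}e^{-\lambda L})=O(\eps^r).
$$

\medskip
{\it Step 4. The arrival time.} Outside ${\cal V}_r$ the moment $t_e$ exists and $\Theta\le T_r$. Take $T=\Theta$. Since $\omega_0\,dt=p\,d\theta$, the integral estimate of the lemma is (\ref{intp}).

It remains to show that $\Theta=O(|\ln\nu|)$. If $\nu\le\eps^{1/8}$, this follows from $\Theta\le T_r$. Let $\nu>\eps^{1/8}$. As $\nu\le1/2$, by (\ref{gap}) it suffices to prove $|\Delta|=O(|\ln\nu|)$.

Consider any moment in $\Delta$. If $\vfi_c\le\vfi_e$, compare the energy at this moment with its final value $V(\vfi_e)$. By (\ref{morse}),
$$
\alpha_*\nu_2\le|V(\vfi_e)-V(\vfi_c)|=O(\rho^2+\delta).
$$
If $\vfi_c>\vfi_e$, use $\vfi\le\vfi_e+O(\delta)$ to get
$$
\nu_1\le\vfi_c-\vfi_e\le\vfi_c-\vfi+O(\delta)=O(\rho+\delta).
$$
Since $\delta=o(\nu^2)$, in both cases $\rho\ge c\nu$ on $\Delta$. We also have $|\ell|\le\rho^2\le1$ there. So (\ref{ell}) gives
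$$
\ell'\ge\gamma\rho^2-O(\delta)\ge c\,(|\ell|+\nu^2)\quad\text{on }\Delta,
$$
and therefore
$$
|\Delta|\le\frac1c\int_{-1}^1\frac{d\ell}{|\ell|+\nu^2}=O(|\ln\nu|).
$$
This proves the lemma. \hfill$\square$

\section*{Appendix. Arrival at the far end of a separatrix loop}

We show that Theorem \ref{thm} becomes false if $\nu_2$ is omitted from (\ref{nu}). Nothing above depends on this. Take
$$
H=y+\tfrac12(I-x)^2+\eps x\sin\vfi ,
$$
with $I,x\in[1.8,2.2]$ and $|y|\le1$. Let $D_0$ be a small cube about $(I,y,x)=(2,0,1.9)$. Then $\alpha=b=1$, $x_*=I_0$, $V=F=\vfi+I_0\sin\vfi$, and A)--E) hold. The function
$$
G=\frac{(I-x)^2}{2\eps}+\vfi+x\sin\vfi
$$
satisfies $\dot G=\eps\sin\vfi$. Its initial value is $G_0=\Psi+O(\eps)$, because $\Psi=\vfi_0+(J_0-x_0)^2/(2\eps)$. By Lemma \ref{l_far}, both $G$ and $\cal E$ equal $G_0+O(\sqrt\eps)$ at $t=t_N$. At $t=t_e$ we have $G=2\pi\Xi+(x_e-x_*)\sin\vfi_e$ and $x_e-x_*=\sqrt\eps\,(\Theta-N)$. Hence
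\begin{equation}
\label{err}
\frac{2\pi\Xi-\Psi}{\sqrt\eps}=\int_0^\Theta(\sin\vfi-\sin\vfi_e)\,d\theta+O(1).
\tag{A.1}
\end{equation}

Fix a small $\beta>0$. Consider the initial data for which $G_0-F(\vfi_c)\in[\beta,2\beta]$ for some maximum $\vfi_c$. The values $F(\vfi_c)$ form a progression with step $2\pi$ that depends smoothly on $I_0$, while $\p G_0/\p I_0\asymp1/\eps$. So these data have measure at least $c\beta$ for all small $\eps$.

As $\eps\to0$, their solutions are uniformly approximated on bounded $\theta$-intervals by motions of the pendulum with energy $G_0$. We may take $N$ large, independently of $\beta$, so that such a motion starts to the left of $\vfi_c$. It passes over $\vfi_c$ and crosses $p=0$ transversally at $\vfi_l+O(\beta)$, where $\vfi_l>\vfi_c$ and $F(\vfi_l)=F(\vfi_c)$. It spends a time $\asymp|\ln\beta|$ in a fixed neighbourhood of $\vfi_c$, where $p\asymp(\beta+(\vfi-\vfi_c)^2)^{1/2}$, and a bounded time elsewhere.

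Thus, for $\eps$ small enough depending on $\beta$, we have $\Theta\asymp|\ln\beta|$ and $\int_0^\Theta|\vfi-\vfi_c|\,d\theta=O(1)$, with constants independent of $\beta$. The equality $F(\vfi_l)=F(\vfi_c)$ means that
$$
\sin\vfi_c-\sin\vfi_l=(\vfi_l-\vfi_c)/I_0>0 .
$$
So (\ref{err}) yields $2\pi\Xi-\Psi\asymp\sqrt\eps\,|\ln\beta|$.

For these solutions $\nu_1\ge c$, since $\vfi_l$ is not a critical point. As $\beta$ is arbitrarily small, no uniform estimate in terms of $\nu_1$ alone can hold outside a set whose measure tends to zero with $\eps$. On the other hand $\nu_2\asymp\beta$, so the error term in (\ref{main}) is attained.

\end{document}
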